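\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Mc}{\mathcal{M}} \newcommand{\Kc}{\mathcal{K}}
\newcommand{\Wc}{\mathcal{W}} \newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}} \newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}} \newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ex}{\mathbb{E}}

\title{Three-Receiver Gaussian Broadcast Channels with Arbitrary Message Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wireless receiver often holds some of the transmitted messages in advance,
because it has cached, overheard or originated them. This paper studies the
Gaussian broadcast channel with three receivers, each of which knows an
arbitrary subset of the messages and requests another arbitrary subset. The
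capacity region was known for two receivers and, for three receivers with one
private message each, in 52 of the 64 possible configurations. We determine it
for all message sets, all configurations and all signal-to-noise ratios. We
first construct a double-binning code whose dirty-paper coefficient is tuned to
a \emph{virtual} receiver. We then prove a Sato-type outer bound at virtual
receivers and show that the two bounds meet. A numerical example shows that the
relevant virtual receiver can differ from all three physical ones.
\end{abstract}

\section{Introduction}

Caching, retransmission and two-way relaying all leave receivers with prior
knowledge of messages meant for others. A transmitter that exploits this
knowledge can serve several receivers with one signal. How much it gains depends
jointly on who knows what and on whose channel is stronger.

The basic model is the broadcast channel (BC) with receiver message side
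information. Tuncel \cite{Tuncel} solved the case in which each receiver wants
everything it lacks. Wu \cite{Wu} found the capacity region of the two-receiver
Gaussian BC for arbitrary requests and side information; see also \cite{KS}. The
noiseless version of the problem is index coding, which Unal and Wagner
\cite{UW} solved for three receivers.

The three-receiver Gaussian BC has been solved only in part. Yoo, Liu and Xue
\cite{YLX} characterized its capacity region to within a constant gap, and Sima
and Chen \cite{SC} combined network coding with Gel'fand--Pinsker coding. The
closest work is that of Asadi, Ong and Johnson \cite{AOJ}. For one private
message per receiver, they established the capacity region in 52 of the 64 side
information configurations, and gave inner and outer bounds, including
dirty-paper inner bounds, for the other twelve. To our knowledge those twelve
cases, and with them the general problem, have remained open.

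A small case shows the difficulty. Suppose that the weakest receiver knows the
message of the strongest, and that there is no other side information. The
codeword for the weakest receiver can then carry the known message for free. But
the middle receiver may no longer be able to decode that codeword, and has to be
protected from it by \emph{dirty-paper coding} (DPC) \cite{Costa}. The strongest
receiver, on the other hand, prefers a large uncancelled residue, because the
residue carries its data. The best DPC coefficient is therefore a compromise,
and a converse has to account for a code that is matched to none of the
receivers.

Our approach resembles the one that Liu and Poor \cite{LP} used for the
multi-antenna BC with confidential messages. They pair a Gaussian double-binning
code with a cooperative bound in the style of Sato \cite{Sato}, and tune the
free parameter of the bound, a noise correlation, to the code. Here the free
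parameter is the signal-to-noise ratio (SNR) of a virtual receiver, and both the
code and the bound are tuned to it. An auxiliary observation that makes two
codewords conditionally independent goes back to Ozarow \cite{Ozarow}, and
auxiliary receivers were developed systematically by Gohari and Nair \cite{GN}.
We pass between physical and virtual receivers with the single-crossing property
of the minimum mean-square error \cite{GWSV,BPPS}. The code draws on Marton
coding \cite{Marton}, likelihood encoding \cite{SCP} and indirect decoding
\cite{NEG}. The main new step is to show that four logarithmic curves summarize
any code, and that such curves can always be adjusted until a Gaussian code
realizes them.

\section{System Model and Definitions}

\subsection{Channel Model}

Receiver $k$ observes
\begin{align*}
Y_k^n=\sqrt{s_k}\,X^n+Z_k^n,\qquad k=1,2,3,
\end{align*}
where $s_1\ge s_2\ge s_3>0$, the noise is real, white and Gaussian with unit
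variance, and $\Ex\|X^n\|^2\le n$. The transmitter holds independent uniform
messages $M_i$ of rates $R_i$, indexed by a finite set $\Mc$. Receiver $k$ knows
the messages in $\Kc_k\subseteq\Mc$ and wants those in
$\Wc_k\subseteq\Mc\setminus\Kc_k$. Every message is wanted by at least one
receiver. We write $M_\Ac=(M_i)_{i\in\Ac}$, $R(\Ac)=\sum_{i\in\Ac}R_i$ and
$C(x)=\frac12\log(1+x)$. Logarithms are natural unless stated otherwise.

\subsection{Important Parameters}

Let $\Dc_k=\Kc_k\cup\Wc_k$, $\Dc_\cap=\Dc_2\cap\Dc_3$ and
$\Dc_\cup=\Dc_2\cup\Dc_3$. The messages that receivers 2 and 3 exchange, and
that receiver 1 neither knows nor wants, are
\begin{align*}
\Ec_2=(\Wc_2\cap\Kc_3)\setminus\Dc_1,\qquad
\Ec_3=(\Wc_3\cap\Kc_2)\setminus\Dc_1 .
\end{align*}
Put $E=\min\{R(\Ec_2),R(\Ec_3)\}$.

A \emph{profile} is a function $\ell(s)=r+C(ps)$ of $s\ge0$, with \emph{offset}
$r\ge0$ and \emph{power} $p\ge 0$. To \emph{turn} a profile about $s'>0$ is to
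increase $p$ continuously while decreasing $r$ so that $\ell(s')$ stays fixed.
This raises the profile to the right of $s'$ and lowers it to the left.

Four profiles $\ell_t(s)=r_t+C(p_ts)$, $t\in\{\cap,2,3,\cup\}$, are
\emph{admissible} if
\begin{align*}
0\le p_\cup\le\min\{p_2,p_3\}\le\max\{p_2,p_3\}\le p_\cap\le1 .
\end{align*}
For such profiles define
\begin{align*}
\Delta(s)=C(p_\cap s)+C(p_\cup s)-C(p_2s)-C(p_3s).
\end{align*}

\begin{lemma}\label{lem:delta}
For admissible profiles:
\begin{enumerate}
\item[(a)] $\Delta'$ is the product of a positive function and a nonincreasing
function. In particular, every zero of $\Delta'$ maximizes $\Delta$ on
$[0,\infty)$.
\item[(b)] If $p_\cap\in\{p_2,p_3\}$ then $\Delta'\le0$. If
$p_\cup\in\{p_2,p_3\}$ then $\Delta'\ge0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Differentiation gives
\begin{align*}
2(1+p_3s)(1+p_\cup s)\Delta'(s)
=(p_\cap-p_2)\,\frac{1+p_3s}{1+p_\cap s}\cdot\frac{1+p_\cup s}{1+p_2s}-(p_3-p_\cup),
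\end{align*}
and both fractions are nonincreasing. In (b), two of the four terms of $\Delta$
cancel.
\end{IEEEproof}

\subsection{Definitions}

A code of length $n$ consists of an encoder $M_\Mc\mapsto X^n$ that meets the
power constraint, and of three decoders. Decoder $k$ maps $(Y_k^n,M_{\Kc_k})$ to
an estimate of $M_{\Wc_k}$. A rate vector is \emph{achievable} if there are
codes of these rates whose average error probabilities tend to zero as
$n\to\infty$. The \emph{capacity region} is the closure of the set of achievable
vectors.

\section{Main Result}

\begin{theorem}\label{thm:main}
A nonnegative rate vector lies in the capacity region if and only if there are
admissible profiles such that
\begin{align}
R(\Wc_k)&\le C(s_k)-\ell_k(s_k), && k=2,3,\label{eq:1}\\
R(\Wc_k\setminus\Dc_\cap)&\le \ell_\cap(s_k)-\ell_k(s_k), && k=2,3,\label{eq:2}\\
R(\Mc\setminus\Kc_1)-E&\le C(s_1),\label{eq:3}\\
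R\bigl(\Mc\setminus(\Kc_1\cup\Dc_t)\bigr)&\le\ell_t(s_1), && t\in\{\cap,2,3,\cup\},\label{eq:4}\\
\ell_\cap(s)+\ell_\cup(s)&\le\ell_2(s)+\ell_3(s), && 0\le s\le s_2.\label{eq:5}
\end{align}
\end{theorem}
\begin{IEEEproof}
Achievability follows from Lemmas~\ref{lem:code} and~\ref{lem:dpc} in
Sec.~\ref{sec:in}. The converse is proved in Sec.~\ref{sec:out}.
\end{IEEEproof}

One may read $\ell_t(s)$ as the information about the input that a receiver of
SNR $s$ still obtains when it is given the messages in $\Dc_t$. Condition
(\ref{eq:5}) is the Sato-type constraint, and it is equivalent to
$r_\cap+r_\cup+\Delta(s)\le r_2+r_3$. The region has eight scalar parameters,
whatever the number of messages, and no convex hull is needed.

{\it Example:} (Two receivers) Let receiver 3 know every message. We may then
take $\ell_\cap=\ell_2$ and $\ell_3=\ell_\cup=0$, and turn $\ell_2$ about $s_2$
until its offset vanishes. What remains is
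\begin{align*}
R(\Wc_2)\le C(s_2)-C(ps_2),\quad
R\bigl(\Mc\setminus(\Kc_1\cup\Dc_2)\bigr)\le C(ps_1),\quad
R(\Mc\setminus\Kc_1)\le C(s_1),
\end{align*}
with $0\le p\le1$. This is the region of \cite{Wu}.

Theorem~\ref{thm:main} covers all 64 private-message configurations. We write
out twelve in which receiver 3 knows $M_1$ and receiver 2 does not.

\begin{corollary}\label{cor:private}
Let $\Mc=\{1,2,3\}$, $\Wc_k=\{k\}$ and $1\notin\Kc_2$. Put $R_1'=R_1$ if
$3\in\Kc_1\cup\Kc_2$, and $R_1'=R_1+R_3$ otherwise. Put $A(p)=C(s_2)-C(ps_2)$.
\begin{enumerate}
\item[(a)] If $\Kc_3=\{1\}$, the capacity region is the union over
$p,q\in[0,1]$ of the sets
\begin{align}
R_3&\le C(s_3)-C(qs_3),\notag\\
R_2&\le A(p)-\max_{s_3\le s\le s_2}\bigl[C(s)-C(ps)-C(qs)\bigr]^+,\label{eq:cor}\\
R_1'+R_2&\le A(p)+C(ps_1),\qquad R(\Mc\setminus\Kc_1)\le C(s_1).\notag
\end{align}
\item[(b)] If $\Kc_3=\{1,2\}$ and $\Kc_2=\emptyset$, it is the union over
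$p\in[0,1]$ of the sets
\begin{align*}
R_3\le C(s_3),\qquad R_2+[R_3-C(ps_3)]^+\le A(p),\qquad R_1'+R_2\le A(p)+C(ps_1).
\end{align*}
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In both cases $E=0$. For necessity take $p=p_2$. Then (\ref{eq:1}) gives
$R_2+r_2\le A(p)$, and (\ref{eq:4}) gives $R_1'\le r_2+C(ps_1)$. In case (b),
(\ref{eq:2}) and (\ref{eq:5}) also give $R_3\le\ell_2(s_3)$, and the stated
inequalities follow. In case (a), define $q$ by $C(qs_3)=C(s_3)-R_3$. By
(\ref{eq:1}) we have $p_3\le q$, and $\ell_3(s)\le C(qs)$ for $s\ge s_3$. For
$s\in[s_3,s_2]$, conditions (\ref{eq:2}) and (\ref{eq:5}) then give
\begin{align*}
R_2+\ell_2(s_2)\le\ell_\cap(s_2)\le\ell_\cap(s)+C(s_2)-C(s)
\le\ell_2(s)+C(qs)+C(s_2)-C(s),
\end{align*}
which yields (\ref{eq:cor}).

For sufficiency take $\ell_2(s)=A(p)-R_2+C(ps)$ and $\ell_\cup=0$. In case (b),
take $\ell_\cap=\ell_2$ and $\ell_3=0$. In case (a), take $\ell_\cap(s)=C(s)$
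and $\ell_3(s)=C(qs)$, so that (\ref{eq:5}) holds on $[s_3,s_2]$. If
$\Delta'(s_3)<0$, lower $p_3$ with $\ell_3(s_3)$ fixed until $\Delta'(s_3)=0$.
By Lemma~\ref{lem:delta}, (\ref{eq:5}) then holds on $[0,s_2]$. At $s=s_2$ it
gives $R_2\le\ell_3(s_2)$, which implies (\ref{eq:4}) for $t=3$. The other
conditions are immediate.
\end{IEEEproof}

\begin{remark}
Uncoded caching splits each file into pieces according to the set of receivers
that store them. Theorem~\ref{thm:main} therefore gives the exact delivery
region of the three-user Gaussian BC for every uncoded placement and every
demand. It makes no claim about four or more receivers.
\end{remark}

\section{Achievability: Double-Binning DPC Scheme}\label{sec:in}

\subsection{Double-Binning Inner Bound}

Call admissible profiles \emph{realizable} if there are mutually independent
zero-mean Gaussian variables $Q$, $(U,V)$ and $G$, with $(U,V)$ nonsingular,
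and constants $\alpha,\beta$, such that $X=Q+\alpha U+\beta V+G$ has unit
variance,
\begin{align*}
\Var(X|Q)=p_\cap,\quad \Var(X|Q,U)=p_2,\quad \Var(X|Q,V)=p_3,\quad
\Var(X|Q,U,V)=p_\cup,
\end{align*}
and
\begin{align*}
J\triangleq I(U;V)=r_2+r_3-r_\cap-r_\cup .
\end{align*}

\begin{lemma}\label{lem:code}
A rate vector that satisfies (\ref{eq:1})--(\ref{eq:4}) with realizable profiles
lies in the capacity region.
\end{lemma}
\begin{IEEEproof}
{\it 1) Reductions.} Take a portion of rate $E$ from the messages in $\Ec_2$ and
another from those in $\Ec_3$. Replace the two portions by their modular sum, a
new message wanted by receivers 2 and 3. Each of these receivers knows one
portion and recovers the other from the sum. The rate
$R(\Mc\setminus\Kc_1)$ falls by $E$, and the left sides of (\ref{eq:1}),
(\ref{eq:2}) and (\ref{eq:4}) do not change. So we may assume that (\ref{eq:3})
holds with $E=0$.

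Discard messages of rate zero, and multiply all rates by a factor slightly below
one. Every inequality with a positive left side is now strict, and we use no
others. These strict inequalities survive when each $s_k$ is divided by
$1+\eta$, for small $\eta>0$. We may therefore allow power $1+\eta$.

{\it 2) Codebook.} For $k=2,3$ put $h_k=(r_\cap-r_k)^+$ and
$b_k=(r_k-r_\cap)^+$, and put $a=r_\cap-h_2-h_3$. Since $r_\cap\le r_2+r_3$, we
have $a\ge0$. Also
\begin{align}
a+h_2+h_3=r_\cap,\quad a+h_3+b_2=r_2,\quad a+h_2+b_3=r_3,\quad
a+b_2+b_3=J+r_\cup.\label{eq:sums}
\end{align}
Fix a small $\epsilon>0$, and write $[x]=\{1,\dots,\lceil e^{nx}\rceil\}$.
Constant factors due to rounding are omitted below. Split a message tuple as
$m=(m_\cap,m_2,m_3,m_\circ)$, according to the sets $\Dc_\cap$,
$\Dc_2\setminus\Dc_\cap$, $\Dc_3\setminus\Dc_\cap$ and $\Mc\setminus\Dc_\cup$.
Generate the following independently.
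\begin{itemize}
\item For $k=2,3$ and each value of $m_k$, a uniform hash value
$\phi_k(m_k)\in[h_k]$.
\item For each address $c=(m_\cap,\varphi_2,\varphi_3,i)$, with
$\varphi_k\in[h_k]$ and $i\in[a+\epsilon]$, a word $q(c)\sim P_Q^n$.
\item Words $u(c,m_2,i_2)\sim P_U^n$ for $i_2\in[b_2]$, and
$v(c,m_3,i_3)\sim P_V^n$ for $i_3\in[b_3]$.
\item For each $m$ and each $\lambda\in[J+\epsilon]$, a uniform index triple
$(i,i_2,i_3)$ and a word $g\sim P_G^n$.
\end{itemize}
A \emph{candidate} $(m,\lambda)$ thus has the address
$c=(m_\cap,\phi_2(m_2),\phi_3(m_3),i)$, four words $q,u,v,g$, and the input
$x=q+\alpha u+\beta v+g$.

{\it 3) Encoding.} Let $\omega(u,v)$ be the density of $P_{UV}^n$ with respect
to $P_U^n\times P_V^n$. Fix $m$, and let $\omega_\lambda$ be its value at
candidate $(m,\lambda)$. The encoder selects $\Lambda=\lambda$ with probability
proportional to $\omega_\lambda$ and sends the corresponding $x$. If
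$\|x\|^2>n(1+\eta)$, it sends zero and we count an error.

Compare this with the \emph{planted} law, in which $\Lambda$ is uniform and the
law of the codebook is weighted by $\omega_\Lambda$. Under the planted law, the
selected pair $(u,v)$ has law $P_{UV}^n$, and all other ingredients keep their
laws and their independence. The total variation distance between the two laws
is $\frac12\Ex|\bar\omega-1|$, where $\bar\omega$ is the average of the
$\omega_\lambda$.

To bound this distance, let $\omega'_\lambda=\omega_\lambda
1\{\omega_\lambda\le e^{n(J+\epsilon/2)}\}$, with average $\bar\omega'$. The law
of large numbers gives $\Ex\bar\omega'\to1$. Two candidates with different index
triples share at most one of the words $u,v$, and $\omega$ has conditional mean
one given either word. For such a pair,
$\Ex\,\omega'_\lambda\omega'_{\lambda'}\le1$. By (\ref{eq:sums}), two triples
coincide with probability at most $e^{-n(J+\epsilon)}$. Hence
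$\Ex(\bar\omega')^2\le1+2e^{-n\epsilon/2}$. So $\bar\omega'\to1$ in mean square,
and $\Ex|\bar\omega-1|\to0$.

From now on we work under the planted law. There the power constraint fails with
vanishing probability. For each receiver, $\pi(y|\cdot)$ denotes the $n$-fold
product of the conditional density of $\sqrt{s_k}X+Z$ given the indicated
variables.

{\it 4) Receivers 2 and 3.} Receiver 2 searches over all values
$(\tilde m_\cap,\tilde m_2)$ consistent with its side information, and over all
$\tilde\varphi_3,\tilde\imath,\tilde\imath_2$. These determine an address
$\tilde c$ and words $\tilde q,\tilde u$. It outputs any choice for which
\begin{align*}
\frac{\pi(y|\tilde q,\tilde u)}{\pi(y)}\ge e^{n[C(s_2)-C(p_2s_2)-\epsilon]}
\quad\text{and}\quad
\frac{\pi(y|\tilde q,\tilde u)}{\pi(y|\tilde q)}\ge e^{n[C(p_\cap s_2)-C(p_2s_2)-\epsilon]}.
\end{align*}
The true choice passes with probability tending to one. Consider a choice with
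a wrong message.

If $\tilde c\ne c$, then $(\tilde q,\tilde u)$ is independent of $y$, and the
first ratio has mean one. By (\ref{eq:sums}) there are at most
$e^{n[R(\Wc_2)+r_2+\epsilon]}$ such choices. If $\tilde c=c$, then
$\tilde m_\cap=m_\cap$, $\tilde m_2\ne m_2$, and the hash values collide. The
expected number of such choices is at most
$e^{n[R(\Wc_2\setminus\Dc_\cap)+b_2-h_2]}$, where $b_2-h_2=r_2-r_\cap$. For each
of them $\tilde u$ is independent of $(q,y)$, and the second ratio has mean one.
By Markov's inequality and the union bound, the two contributions vanish under
(\ref{eq:1}) and (\ref{eq:2}), respectively. Receiver 3 is treated in the same
way, with $v$ in place of $u$.

{\it 5) Receiver 1.} This receiver decodes every message. Add a fifth label
$t=\emptyset$, with $\Dc_\emptyset=\emptyset$, $p_\emptyset=1$ and
$r_\emptyset=0$, so that (\ref{eq:3}) becomes a case of (\ref{eq:4}). Let
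$z_\emptyset$ be empty, and let $z_\cap=q$, $z_2=(q,u)$, $z_3=(q,v)$ and
$z_\cup=(q,u,v)$. The receiver outputs any candidate
$(\tilde m,\tilde\lambda)$ that is consistent with its side information and
satisfies
\begin{align*}
\omega(\tilde u,\tilde v)\frac{\pi(y|\tilde x)}{\pi(y|\tilde z_t)}
\ge e^{n[J+C(p_ts_1)-\epsilon]}\ \text{ for all }t\ne\cup,
\qquad
\frac{\pi(y|\tilde x)}{\pi(y|\tilde z_\cup)}\ge e^{n[C(p_\cup s_1)-\epsilon]}.
\end{align*}
The true candidate passes with probability tending to one.

Say that a candidate with $\tilde m\ne m$ has \emph{type} $t$ if $z_t$ lists
exactly the codebook entries that it shares with the true candidate. Sharing $u$
or $v$ implies sharing $q$, so the five types are exhaustive. Given type $t$,
the unshared words are independent of each other and of $(z_t,y)$. The statistic
in test $t$ therefore has mean one.

Type $t$ requires $\tilde m$ to agree with $m$ on $\Dc_t$. For such a candidate,
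we claim that type $t$ has probability at most $e^{-nr_t}$ if $t\ne\cup$, and at
most $e^{-n(J+r_\cup)}$ if $t=\cup$. Indeed, suppose that $q$ is shared but $v$
is not. Then either $\tilde m_3\ne m_3$, or $\tilde\imath_3\ne i_3$. The latter
is possible only if $b_3>0$, in which case $h_3=0$. Either way, agreement of the
hash $\phi_3$ costs a factor $e^{-nh_3}$. The same holds for $u$ and $\phi_2$.
Agreement of $i$, $i_2$ and $i_3$ costs at most $e^{-na}$, $e^{-nb_2}$ and
$e^{-nb_3}$, respectively. The claim now follows from (\ref{eq:sums}).

Each $\tilde m$ has $e^{n(J+\epsilon)}$ candidates. So type $t$ contributes at
most
\begin{align*}
\exp\Bigl\{n\bigl[R\bigl(\Mc\setminus(\Kc_1\cup\Dc_t)\bigr)-\ell_t(s_1)+2\epsilon\bigr]\Bigr\}
\end{align*}
to the error probability, and contributes nothing if
$\Kc_1\cup\Dc_t=\Mc$. This vanishes for small $\epsilon$. Fixing a good
realization of the codebook and of the selections gives a deterministic code.
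\end{IEEEproof}

\subsection{DPC for a Virtual Receiver}

\begin{lemma}\label{lem:dpc}
If a rate vector satisfies (\ref{eq:1})--(\ref{eq:5}) with admissible profiles,
then it satisfies (\ref{eq:1})--(\ref{eq:4}) with realizable profiles.
\end{lemma}
\begin{IEEEproof}
We first arrange that (\ref{eq:5}) holds at a point $\sigma$ for which
\begin{align}
\sigma>0\text{ and }\Delta'(\sigma)=0,\qquad\text{or}\qquad
\sigma=0\text{ and }\Delta'(0)\le0.\label{eq:sigma}
\end{align}
If $\Delta'(s_2)\le0$, such a point exists in $[0,s_2]$.

Suppose that $\Delta'(s_2)>0$. Turn $\ell_2$ about $s_2$ until $\Delta'(s_2)=0$
or $r_2=0$. If $\Delta'(s_2)$ is still positive, turn $\ell_3$ about $s_3$. Both
moves preserve (\ref{eq:1})--(\ref{eq:4}), and they preserve (\ref{eq:5}) at
$s=s_2$. While $\Delta'(s_2)>0$, Lemma~\ref{lem:delta} gives $p_2,p_3<p_\cap$
and $\Delta(s_2)>0$. During the second move $r_2=0$, so (\ref{eq:5}) gives
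$r_3\ge\Delta(s_2)>0$. That move can therefore continue until
$\Delta'(s_2)=0$, and we take $\sigma=s_2$.

Next we construct $U$ and $V$ with $I(U;V)=\Delta(\sigma)$. If $\sigma=0$, then
$p_\cup\le p_2+p_3-p_\cap$. Raise $p_\cup$ to this value, which only relaxes
(\ref{eq:4}). Take $U$ and $V$ independent and standard normal, with
$\alpha^2=p_\cap-p_2$ and $\beta^2=p_\cap-p_3$.

If $\sigma>0$, put $d_t=p_t+1/\sigma$. The equation $\Delta'(\sigma)=0$ is
equivalent to
\begin{align}
d_\cup^{-1}=d_2^{-1}+d_3^{-1}-d_\cap^{-1}.\label{eq:prec}
\end{align}
Let $T\sim\mathcal N(0,d_\cap)$, let $N_2,N_3$ be independent standard normal
variables, and set
\begin{align*}
U=(d_2^{-1}-d_\cap^{-1})^{1/2}\,T+N_2,\qquad
V=(d_3^{-1}-d_\cap^{-1})^{1/2}\,T+N_3 .
\end{align*}
Then $\Var(T|U)=d_2$ and $\Var(T|V)=d_3$, and (\ref{eq:prec}) gives
$\Var(T|U,V)=d_\cup$. Define $\alpha U+\beta V=\Ex[T|U,V]$. Since $U$ and $V$
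are conditionally independent given $T$,
\begin{align*}
I(U;V)=I(U;T)+I(V;T)-I(U,V;T)=\tfrac12\log\frac{d_\cap d_\cup}{d_2d_3}=\Delta(\sigma).
\end{align*}

In both cases take $\Var(Q)=1-p_\cap$ and $\Var(G)=p_\cup$. The conditional
variances of $X$ are then as required. For $\sigma>0$, this is because $T$ has
the same joint law with $(U,V)$ as $X-Q$ plus independent noise of variance
$1/\sigma$. Finally, (\ref{eq:5}) at $\sigma$ allows us to raise $r_\cup$ to
$r_2+r_3-r_\cap-I(U;V)$, which again only relaxes (\ref{eq:4}).
\end{IEEEproof}

\begin{remark}
For $\sigma>0$, the construction gives $I(U;T)-I(U;V)=I(U;T|V)$. This is Costa's
identity, with $V$ as the known interference, for a receiver of SNR $\sigma$.
\end{remark}

\section{Converse: Sato-Type Outer Bound}\label{sec:out}

\subsection{Sato-Type Outer Bound}

The error probabilities depend only on the marginal channels. We may thus regard
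the three outputs as members of one degraded family, with marginals
$Y_s=\sqrt s\,X^n+Z^n$ for $s\ge0$. The other members are the virtual receivers.
For a given code and $\Ac\subseteq\Mc$, define
\begin{align*}
f_\Ac(s)=\tfrac1nI(X^n;Y_s|M_\Ac),
\end{align*}
and abbreviate $f_t=f_{\Dc_t}$. Note that $f_\Ac(0)=0$ and $f_\Ac(s)\le C(s)$.

\begin{lemma}\label{lem:sato}
For every code, $f_\Ac-f_\Bc$ is nonnegative and nondecreasing when
$\Ac\subseteq\Bc$, and
\begin{align}
f_\cap(s)+f_\cup(s)\le f_2(s)+f_3(s),\qquad s\ge0.\label{eq:sato}
\end{align}
Along a sequence of codes with vanishing error probabilities,
(\ref{eq:1})--(\ref{eq:4}) hold with $f_t$ in place of $\ell_t$, up to additive
terms that tend to zero.
\end{lemma}
\begin{IEEEproof}
We have $n(f_\Ac-f_\Bc)=I(M_\Bc;Y_s|M_\Ac)$, which is nondecreasing in $s$ by
degradedness. The messages in $\Dc_2\setminus\Dc_\cap$ and in
$\Dc_3\setminus\Dc_\cap$ are independent, so
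\begin{align*}
I(M_{\Dc_2};Y_s|M_{\Dc_\cap})+I(M_{\Dc_3};Y_s|M_{\Dc_\cap})
\le I(M_{\Dc_\cup};Y_s|M_{\Dc_\cap}).
\end{align*}
This is (\ref{eq:sato}). It is Sato's cooperative bound for two virtual
receivers of SNR $s$ whose noises are chosen to be identical.

For $k=2,3$, Fano's inequality gives
\begin{align*}
nR(\Wc_k)-o(n)&\le I(M_{\Dc_k};Y_{s_k})\le n[C(s_k)-f_k(s_k)],\\
nR(\Wc_k\setminus\Dc_\cap)-o(n)&\le I(M_{\Dc_k};Y_{s_k}|M_{\Dc_\cap})
=n[f_\cap(s_k)-f_k(s_k)].
\end{align*}

Now give receiver 1 the messages in $\Ec_3$. Every message is wanted by some
receiver, so $\Kc_2\setminus\Dc_1\subseteq\Wc_3$ and
$\Kc_3\setminus\Dc_1\subseteq\Wc_2$. After decoding $\Wc_1$, receiver 1
therefore holds all of $\Kc_2$. It can add noise to its output and run decoder
2. It then holds all of $\Kc_3$ and can run decoder 3. So it recovers every
message. The same is true with $\Ec_2$ in place of $\Ec_3$, and Fano's
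inequality gives (\ref{eq:3}). Each $\Dc_t$ contains $\Ec_3$, so also
\begin{align*}
nR\bigl(\Mc\setminus(\Kc_1\cup\Dc_t)\bigr)-o(n)
\le I(X^n;Y_{s_1}|M_{\Kc_1\cup\Dc_t})\le nf_t(s_1).
\end{align*}
\end{IEEEproof}

\subsection{Evaluation of the Bound}

It remains to replace the four functions $f_t$ by profiles. Let $\Phi_s$ be the
conditional covariance matrix of $X^n$ given $(Y_s,M_\Ac)$, and put
$e_\Ac(s)=\frac1n\Ex\,\mathrm{tr}\,\Phi_s$. We use two known identities, from
\cite{GSV} and \cite{PP} respectively:
\begin{align}
f_\Ac'(s)=\tfrac12e_\Ac(s),\qquad
e_\Ac'(s)=-\tfrac1n\Ex\,\mathrm{tr}\,\Phi_s^2 .\label{eq:immse}
\end{align}
They apply for each value of $M_\Ac$, since $X^n$ takes finitely many values.
Define the \emph{residual power} $\rho_\Ac(s)$ by
$e_\Ac=\rho_\Ac/(1+s\rho_\Ac)$, and abbreviate $\rho_t=\rho_{\Dc_t}$. The next
lemma is a form of the single-crossing property \cite{GWSV,BPPS}.

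\begin{lemma}\label{lem:chord}
The function $\rho_\Ac$ is nonincreasing, takes values in $[0,1]$, and satisfies
$\rho_\Ac\ge\rho_\Bc$ when $\Ac\subseteq\Bc$. For $0\le s'\le s''$ there is a
profile $\ell$, with power in $[\rho_\Ac(s''),\rho_\Ac(s')]$, that equals
$f_\Ac$ at $s'$ and $s''$, is at most $f_\Ac$ on $[s',s'']$, and is at least
$f_\Ac$ elsewhere.
\end{lemma}
We call $\ell$ the \emph{chord} of $f_\Ac$ on $[s',s'']$, or the \emph{tangent}
if $s'=s''$.

\begin{IEEEproof}
If $X^n$ is a function of $M_\Ac$, then $f_\Ac=\rho_\Ac=0$. Otherwise
$e_\Ac>0$. By (\ref{eq:immse}) and the Cauchy--Schwarz inequality,
$e_\Ac'\le-e_\Ac^2$. So $1/\rho_\Ac=1/e_\Ac-s$ is nondecreasing, and it is at
least one at $s=0$. Further conditioning reduces $e_\Ac$, and hence $\rho_\Ac$.

The derivative of $f_\Ac(s)-C(ps)$ has the sign of $\rho_\Ac(s)-p$. By
continuity, some $p\in[\rho_\Ac(s''),\rho_\Ac(s')]$ makes this function take the
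same value $r$ at $s'$ and $s''$. The function is nondecreasing up to a point of
$[s',s'']$ and nonincreasing afterwards. This gives the stated inequalities, and
$r\ge f_\Ac(0)=0$.
\end{IEEEproof}

\begin{lemma}\label{lem:fit}
For every code there are admissible profiles that satisfy (\ref{eq:5}) and
\begin{align}
\ell_k(s_k)=f_k(s_k),\quad \ell_\cap(s_k)\ge f_\cap(s_k)\quad(k=2,3),\qquad
\ell_t(s_1)\ge f_t(s_1)\quad\text{for all }t.\label{eq:fit}
\end{align}
\end{lemma}
\begin{IEEEproof}
{\it 1) Initial choice.} Define the four profiles as follows.
\begin{itemize}
\item $\ell_2$ is the tangent of $f_2$ at $s_2$.
\item $\ell_\cap$ is the chord of $f_\cap$ on $[s_3,s_2]$.
\item $\ell_3$ meets $f_3$ at $s_3$ and has power
$p_3=\min\{\rho_3(s_3),p_\cap\}$.
\item $\ell_\cup$ meets $f_\cup$ at $s_1$ and has power
$p_\cup=\min\{\hat p,p_2\}$, where $\hat p$ is the power of the chord of
$f_\cup$ on $[s_3,s_1]$.
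\end{itemize}
Lowering the power of a profile through a fixed point raises it to the left of
that point. So all offsets are nonnegative, and $\ell_3\ge f_3$ on $[0,s_3]$.
The profiles are admissible, because
\begin{align*}
1\ge p_\cap\ge\rho_\cap(s_2)\ge\rho_2(s_2)=p_2\ge p_\cup,\qquad
p_\cup\le\hat p\le\rho_\cup(s_3)\le\rho_3(s_3).
\end{align*}

All of (\ref{eq:fit}) follows from Lemma~\ref{lem:chord}, except
$\ell_3(s_1)\ge f_3(s_1)$ when $\ell_3$ is not the tangent. In that case
$p_3=p_\cap$, so $\ell_\cap-\ell_3$ is the constant $f_\cap(s_3)-f_3(s_3)$. Since
$f_\cap-f_3$ is nondecreasing,
\begin{align*}
\ell_3(s_1)\ge f_\cap(s_1)-[f_\cap(s_3)-f_3(s_3)]\ge f_3(s_1).
\end{align*}

{\it 2) Condition (\ref{eq:5}) on $[s_3,s_2]$.} On this interval we claim that
\begin{align*}
\ell_\cap-\ell_3\ \le\ f_\cap-f_3\ \le\ f_2-f_\cup\ \le\ \ell_2-\ell_\cup .
\end{align*}
The middle inequality is (\ref{eq:sato}). For the first, either $\ell_3$ is the
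tangent, so that $\ell_3\ge f_3$ while $\ell_\cap\le f_\cap$, or the left side
is the constant $f_\cap(s_3)-f_3(s_3)$. For the last, either $\ell_\cup$ is the
chord, so that $\ell_\cup\le f_\cup$ while $\ell_2\ge f_2$, or $p_\cup=p_2$ and
the right side is the constant
$\ell_2(s_1)-f_\cup(s_1)\ge f_2(s_1)-f_\cup(s_1)$. In the two constant cases,
the claim follows because $f_\cap-f_3$ and $f_2-f_\cup$ are nondecreasing.

{\it 3) Extension to $[0,s_3]$.} If $\Delta'(s_3)\ge0$, then $\Delta$ is
nondecreasing on $[0,s_3]$, and we are done.

Suppose that $\Delta'(s_3)<0$. Then $p_\cup<p_2$ by Lemma~\ref{lem:delta}(b), so
$\ell_\cup$ is the chord and meets $f_\cup$ at $s_3$. Turn $\ell_\cap$ about
$s_3$ until $\Delta'(s_3)=0$ or $r_\cap=0$. If $\Delta'(s_3)$ is still negative,
turn $\ell_\cup$ about $s_3$ until $\Delta'(s_3)=0$ or $r_\cup=0$. These moves
preserve (\ref{eq:fit}), and they preserve (\ref{eq:5}) at $s=s_3$. They also
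preserve admissibility. We have $p_\cap\le1$ because
$C(p_\cap s_3)\le f_\cap(s_3)\le C(s_3)$, and $p_\cup$ cannot reach
$\min\{p_2,p_3\}$ while $\Delta'(s_3)<0$.

If we stop with $\Delta'(s_3)=0$, then $s_3$ maximizes $\Delta$, and
(\ref{eq:5}) holds everywhere. Otherwise we stop with $r_\cap=r_\cup=0$ and
$\Delta'(s_3)<0$. Then $\Delta$ decreases on $[s_3,\infty)$, so (\ref{eq:5})
holds there. Moreover, $\ell_\cap$ and $\ell_\cup$ now meet $f_\cap$ and
$f_\cup$ at both $0$ and $s_3$, so they are the chords on $[0,s_3]$. On that
interval,
\begin{align*}
\ell_\cap+\ell_\cup\le f_\cap+f_\cup\le f_2+f_3\le\ell_2+\ell_3 .
\end{align*}
\end{IEEEproof}

To finish the converse, take a sequence of codes with vanishing error
probabilities. By Lemmas~\ref{lem:sato} and~\ref{lem:fit}, each code has
admissible profiles that satisfy (\ref{eq:5}) exactly, and
(\ref{eq:1})--(\ref{eq:4}) up to vanishing terms. Their parameters are bounded,
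since $p_t\le1$, $r_k\le C(s_k)$ for $k=2,3$, and $r_\cap+r_\cup\le r_2+r_3$. A
subsequential limit satisfies (\ref{eq:1})--(\ref{eq:5}). The same compactness
shows that the region of Theorem~\ref{thm:main} is closed, which completes the
proof.

\section{Numerical Example}

Consider the case from the Introduction, with private messages, $\Kc_3=\{1\}$
and $\Kc_1=\Kc_2=\emptyset$. Let $(s_1,s_2,s_3)=(1000,20,1)$, and measure rates
in bits. We fix
\begin{align*}
R_3=\tfrac12\log_2\tfrac{20}{11}\approx0.431,\qquad
R_2=\tfrac12\log_2\tfrac{63}{25}\approx0.667,
\end{align*}
and use Corollary~\ref{cor:private}(a) to find the largest $R_1$.

The value of $R_3$ forces $q\le1/10$, and the largest $q$ is best. For
$p=q=1/10$, the maximum in (\ref{eq:cor}) is attained at $s=8$ and equals
$\frac12\log_2\frac{25}{9}$, so (\ref{eq:cor}) holds with equality. Any larger
$p$ violates it at $s=8$. The sum-rate bound increases with $p$, and therefore
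\begin{align*}
R_{1,\max}=\tfrac12\log_2 707-R_2-R_3\approx3.635 .
\end{align*}
If (\ref{eq:cor}) were imposed only at the physical values $s=s_2$ and $s=s_3$,
it would allow $p\approx0.232$ and give only $R_1\le3.783$. The exact answer
comes from a virtual receiver of SNR $8$, which sets both the DPC coefficient
and the matching outer bound.

\end{document}
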